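# Error of the excitation energies from density functional perturbation theory for two-electron atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the excitation energies at zeroth and first order in coupling-constant perturbation theory, for Helium and all two-electron positive ions, when the exact Kohn-Sham potential is used. We prove that the first-order error of every $1s\to nl$ transition is at most $Cn^{-3}(l+1)^{-9}$ Hartree, with $C$ independent of $n$, $l$ and the nuclear charge $Z$. The bound is sharp. At large $l$ the error equals $\frac{319}{3}IZ^{-8}\langle r^{-6}\rangle$ to relative order $l^{-2}$, where $I$ is the ionization energy, so it can be subtracted without adjustable parameters. This term comes from the tail of the exact Kohn-Sham potential, which we derive through order $r^{-6}$ and which has no $r^{-5}$ term. We also determine when the Kohn-Sham eigenvalue difference lies between the triplet and singlet excitation energies. It does so for $l$ up to about $\ln Z/(2\ln\ln Z)$, and for larger $l$ it lies above both.

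## I. INTRODUCTION

The ground state density of an atom fixes its Hamiltonian and therefore all of its excitation energies [1]. Ensemble density functional theory [2] and time-dependent density functional theory [3] are two ways of extracting them. A third is to start from the Kohn-Sham system and expand in the electron-electron coupling constant at fixed density [4].

The third approach has been tested with essentially exact Kohn-Sham potentials. Savin, Umrigar and Gonze [5] observed that the eigenvalue differences of He, Li$^+$ and Be nearly always fall between the triplet and singlet excitation energies. Filippi, Umrigar and Gonze [6] found that the first-order correction reduces the root mean square error by a factor of two to three, for the transitions they tabulated. The first-order formula was later related to the exact exchange kernel [7] and to a direct ensemble correction [8], and second-order terms were studied [9]. Van Faassen and Burke [10] recast the comparison in terms of quantum defects. They found that the Kohn-Sham values of the Helium $d$ series are not bracketed by the singlet and triplet, as had been seen for the $3d$ level of Li$^+$. These assessments are numerical. To our knowledge, neither an error bound nor a criterion for the bracketing is known.

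The accepted explanation of the accuracy is that the Kohn-Sham potential contains the polarization potential $-\alpha/2r^4$ felt by a Rydberg electron [5,11]. A formal expansion by Qian and Sahni [12] gave a further term proportional to $r^{-5}$. For the interacting atom, Drachman [13] developed the formal polarization expansion of the high-$l$ levels. The rigorous results we know of concern the leading decay of the density [14] and the approach of the conditional amplitude to the ground state of the ion [15,16]. They do not reach the order of the polarization term.

Here we obtain the error for the whole Helium isoelectronic sequence, with estimates uniform in $Z$, $n$ and $l$, and we find its leading term at large $l$.

Section II introduces the Kohn-Sham system and Sec. III the perturbative formulae. The results are stated and discussed in Sec. IV. Appendix A treats the Kohn-Sham potential, Appendix B a perturbed Coulomb series and Appendix C the interacting levels. Appendix D compares the two spectra and Appendix E bounds the exchange integral.

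## II. THEORETICAL BACKGROUND

We use atomic units and the non-relativistic Hamiltonian with a fixed nucleus of charge $Z\ge2$,

$$
H=-\tfrac12\nabla_x^2-\tfrac12\nabla_y^2-\frac{Z}{|x|}-\frac{Z}{|y|}+\frac1{|x-y|}. \tag{1}
$$

Its ground state $\Psi$ is positive and invariant under rotations and reflections. It has density $\rho$ and energy $-Z^2/2-I$. The occupied Kohn-Sham orbital is $u=\sqrt{\rho/2}$, with eigenvalue $-I$, and the Kohn-Sham potential is

$$
v_{\rm s}=\frac{\nabla^2u}{2u}-I. \tag{2}
$$

Let $r=|x|$ and let $\Phi=\Psi(x,y)/u(x)$ be the conditional amplitude. Projecting the Schrödinger equation on $\Phi$ gives the known identity [17]

$$
v_{\rm s}=-\frac Zr+\Big\langle\Phi,\Big(-\tfrac12\nabla_y^2-\frac Z{|y|}+\frac{Z^2}2+\frac1{|x-y|}\Big)\Phi\Big\rangle_y+\tfrac12\|\nabla_x\Phi\|_y^2. \tag{3}
$$

The subscript $y$ means integration over $y$ only.

We write $\omega^\pm_{nl}$ for the exact excitation energy of the $1snl$ singlet ($+$) or triplet ($-$), where $n>l$ and $n\ge2$. The levels are labelled in increasing order in the sector of angular momentum $l$ and parity $(-1)^l$.

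## III. PERTURBATION THEORY

Let $\psi_{\rm s}$ be the $nl$ Kohn-Sham orbital, chosen real, and $\epsilon_{\rm s}$ its eigenvalue. For two electrons, the excitation energies at zeroth and first order in the coupling constant are [4,6]

$$
\omega^{(0)}_{nl}=\epsilon_{\rm s}+I,\qquad \omega^{(1)\pm}_{nl}=\omega^{(0)}_{nl}\pm K_{nl}, \tag{4}
$$

$$
K_{nl}=\iint\frac{u(x)\psi_{\rm s}(x)\,u(y)\psi_{\rm s}(y)}{|x-y|}\,dx\,dy. \tag{5}
$$

We compare these expressions directly with the spectrum of $H$. No assumption about the convergence of the perturbation series is needed.

Two explicit quantities enter the comparison. The first, $\bar K_{nl}$, is the integral (5) with $u$ replaced by the hydrogenic $1s$ orbital of charge $Z$, and $\psi_{\rm s}$ by the hydrogenic $nl$ orbital of charge $Z-1$. The second is

$$
\Delta_{nl}=\frac{319}{3}\,\frac{I}{Z^8}\,\langle r^{-6}\rangle_{nl}. \tag{6}
$$

The average is taken in the same hydrogenic $nl$ orbital. For $l\ge2$ it is [18]

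$$
\langle r^{-6}\rangle_{nl}=(Z-1)^6\,\frac{35n^4-5n^2[6l(l+1)-5]+3(l-1)l(l+1)(l+2)}{8n^7\prod_{j=-3}^{5}(l+j/2)}. \tag{7}
$$

Since $I$ is of order $Z^2$, $\Delta_{nl}$ lies between two positive constants times $n^{-3}l^{-9}$ for $l\ge5$ (Appendix B).

## IV. RESULTS AND DISCUSSION

Throughout, the positive constants $c$, $C$, $l_0$ and those implied by $O(\cdot)$ are independent of $Z\ge2$, $n$ and $l$. The values of $c$ and $C$ may change from line to line.

**Result 1 (Kohn-Sham potential).** *The exact potential is*

$$
v_{\rm s}(r)=-\frac{Z-1}{r}-\Big(Z+\frac1r\Big)e^{-2Zr}+w(Zr), \tag{8}
$$

*where $w$ depends on $Z$, obeys $|w(t)|\le Ct^{-1}(1+t)^{-3}$, and has the expansion*

$$
w(t)=-\frac{9}{4t^4}+\Big(\frac{69}{8}+\frac{319}{3}\frac I{Z^2}\Big)\frac1{t^6}+O(t^{-7}). \tag{9}
$$

The first term proves the Almbladh-von Barth tail [11] for these systems. There is no $r^{-5}$ term, in disagreement with Ref. [12]. The reason can be seen in Eq. (3). The conditional amplitude departs from the statically polarized ion at order $r^{-3}$. The static state is variational, so this departure enters the potential only through its square.

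The coefficients $-9/4$ and $69/8$ are those of Drachman's potential for a Rydberg electron [13]. The Kohn-Sham potential thus contains the quadrupole polarization and the leading non-adiabatic term as well. It differs from that potential first through the term proportional to $I$. A distant ground state electron is tunnelling, with squared radial momentum $-2I$, whereas a Rydberg electron is slow, and the ion responds differently to the two.

**Result 2 (first-order error).** *For all transitions and both spin states,*

$$
\big|\omega^{(1)\pm}_{nl}-\omega^\pm_{nl}\big|\le\frac{C}{n^3(l+1)^9}. \tag{10}
$$

*For $l\ge l_0$,*

$$
\omega^{(1)\pm}_{nl}-\omega^\pm_{nl}=\Delta_{nl}\big[1+O(l^{-2})\big]. \tag{11}
$$

The excitation energies grow as $Z^2$, while the error (10) stays bounded. Equation (11) shows that the powers of $Z$, $n$ and $l$ in Eq. (10) cannot be improved. It also provides a better approximation: for $l\ge l_0$, the error of

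$$
\omega^{(0)}_{nl}\pm K_{nl}-\Delta_{nl}
$$

is only $O(n^{-3}l^{-11})$. The correction requires nothing beyond the occupied Kohn-Sham eigenvalue.

**Result 3 (zeroth-order error and bracketing).** *We have*

$$
\omega^\pm_{nl}-\omega^{(0)}_{nl}=\pm\bar K_{nl}+O\big(n^{-3}(l+1)^{-9}\big),\qquad
\frac{c^{\,l+1}Z}{n^3(2l)!}\le\bar K_{nl}\le\frac{C^{\,l+1}Z}{n^3(2l)!}. \tag{12}
$$

*For $l\ge l_0$ the remainder is $-\Delta_{nl}[1+O(l^{-2})]$. Consequently there is a constant $C_1$ such that, for every $n$,*

$$
\begin{aligned}
&\omega^-_{nl}<\omega^{(0)}_{nl}<\omega^+_{nl} &&\text{if } Z\ge C_1^{\,l+1}(2l)!,\\
&\omega^{(0)}_{nl}>\max(\omega^-_{nl},\omega^+_{nl}) &&\text{if } l\ge l_0\text{ and } Z\le C_1^{-l-1}(2l)!.
\end{aligned} \tag{13}
$$

By Stirling's formula, the change occurs at $l=[1+o(1)]\ln Z/(2\ln\ln Z)$ for large $Z$. For any given ion, Helium included, the bracketing fails in all but finitely many Rydberg series.

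These results also show how much is gained at first order. At fixed $l$ and large $Z$, the error is reduced by a factor at least proportional to $Z$, uniformly in $n$. At fixed $Z$ and large $l$, the ratio of the two errors tends to one. The improvement found in Ref. [6] is therefore a property of low angular momenta. In the exceptions found numerically, Li$^+$ $3d$ [5,6] and the Helium $d$ series [10], the Kohn-Sham value lies above both levels. This is the sign given by Eq. (13), although we have not shown that $l=2$ is in its range of validity.

The common time-dependent kernels do not supply $\Delta_{nl}$ in the single-pole approximation. Fix $Z$, and suppose that the matrix element of a kernel in the transition density $u\psi_{\rm s}$ is bounded by a constant times $\int\rho^{-\theta}(u\psi_{\rm s})^2$, for some $\theta<1$. This includes the Hartree, exact exchange and local exchange kernels. By Eqs. (A6), (A9) and (D2), the resulting shift is at most of order $\Delta_{nl}/l^2$.

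Our results have two limitations. The constants are not evaluated, so the bounds do not certify the digits of an individual level. The proofs also use the positivity of the two-electron ground state and do not cover Beryllium.

## APPENDIX A: KOHN-SHAM POTENTIAL

In all the appendices, lengths are in units of $1/Z$ and energies in units of $Z^2$. We set $\lambda=1/Z\le\frac12$ and $z=1-\lambda$, so that

$$
H=h_x+h_y+\lambda W,\qquad h=-\tfrac12\nabla^2-1/r,\qquad W=|x-y|^{-1}.
$$

Let $\phi=\pi^{-1/2}e^{-|y|}$, $Q=1-|\phi\rangle\langle\phi|$ and $A=h_y+\frac12$. Then $A\ge\frac38$ on the range of $Q$.

The ground state energy is $E_0=-\frac12-\frac12\kappa^2$, with $\kappa^2=2I/Z^2$. The trial state $\phi(x)\phi(y)$ and the inequality $W\ge0$ give

$$
\tfrac38\le1-\tfrac54\lambda\le\kappa^2\le1.
$$

The $H^2$ norm of $\Psi$ is bounded uniformly in $\lambda$. For functions of $x$ and $y$, $O(\cdot)$ refers to the norm $\|\cdot\|_y$.

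### 1. Response of the ion

Let $P_k$ be the Legendre polynomial of the cosine of the angle between $x$ and $y$. If $|g(y)|\le Ce^{-|y|/4}$, then for $0\le j\le3$ and all $r>0$,

$$
\Big(W-\sum_{k=0}^j\frac{|y|^kP_k}{r^{k+1}}\Big)g=O(r^{-j-2}). \tag{A1}
$$

For $r\ge1$, use the multipole series on $|y|<r/2$ and the decay of $g$ elsewhere. For $r<1$, use the local square integrability of $W$. Define

$$
Y=\langle\phi,W\phi\rangle_y=\frac1r-\Big(1+\frac1r\Big)e^{-2r},\qquad s=(W-Y)\phi,\qquad D_k=|y|^kP_k\phi .
$$

Then $s=O((1+r)^{-2})$ and $s=\sum_{k=1}^jD_k/r^{k+1}+O(r^{-j-2})$.

We invert $A$ in the manner of Dalgarno and Lewis [19], using

$$
A\,|y|^mP_k\phi=\Big[m|y|^{m-1}-\tfrac12\big(m(m+1)-k(k+1)\big)|y|^{m-2}\Big]P_k\phi .
$$

This gives

$$
\begin{aligned}
a_1&=A^{-1}D_1=\big(|y|+\tfrac12|y|^2\big)P_1\phi,\\
a_2&=A^{-1}D_2=\big(\tfrac12|y|^2+\tfrac13|y|^3\big)P_2\phi,\\
b&=A^{-1}a_1=\big(\tfrac{11}6|y|+\tfrac{11}{12}|y|^2+\tfrac16|y|^3\big)P_1\phi .
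\end{aligned}
$$

From $\langle\phi,|y|^m\phi\rangle=(m+2)!/2^{m+1}$ we find

$$
\langle D_1,a_1\rangle_y=\tfrac94,\quad\langle D_2,a_2\rangle_y=\tfrac{15}2,\quad\|a_1\|_y^2=\tfrac{43}8,\quad\langle b,Ab\rangle_y=\tfrac{319}{24}. \tag{A2}
$$

We shall also need

$$
\tfrac12\big\|\nabla_x(a_1/r^2)\big\|_y^2=\frac{4+2}{2r^6}\|a_1\|_y^2=\frac{129}{8r^6},\qquad
\langle a_1,(W-1/r)a_1\rangle_y=O(r^{-3}). \tag{A3}
$$

In the first relation, 4 and 2 come from the radial and angular derivatives. In the second, the dipole term vanishes by parity.

### 2. The Dyson orbital

Write $\Psi=f(r)\phi(y)+\chi$, with $\chi=Q\Psi$ and $f>0$. Projecting the Schrödinger equation gives

$$
(h+\tfrac12\kappa^2+\lambda q)f=0,\qquad \mathcal L\chi=-\lambda fs, \tag{A4}
$$

where

$$
q=\langle\phi,W\Psi\rangle_y/f,\qquad \mathcal L=h_x+\tfrac12\kappa^2+A+\lambda QWQ .
$$

On the range of $Q$ we have $\mathcal L\ge-\frac12+\frac3{16}+\frac38=\frac1{16}$. Also $-\frac12+\frac38\|\chi\|^2\le\langle\Psi,(h_x+A)\Psi\rangle\le-\frac3{16}$, so $\|f\|^2\ge\frac16$.

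We first show that $0\le q\le1/r$. Take a plane through the nucleus, and let $\bar y$ be the mirror image of $y$. Let $\Omega$ be the set where $x$ and $y$ both lie on one chosen side. By reflection invariance, $d=\Psi(x,\bar y)-\Psi(x,y)$ vanishes on $\partial\Omega$. In $\Omega$,

$$
(H-E_0)d=\lambda\big(|x-y|^{-1}-|x-\bar y|^{-1}\big)\Psi(x,\bar y)\ge0 .
$$

With Dirichlet conditions on $\Omega$, $H\ge-\frac14>E_0$. Testing with the negative part of $d$ shows that $d\ge0$.

Hence, at fixed $|x|$ and $|y|$, $\Psi$ increases with the angle between $x$ and $y$, while $W$ decreases. By Chebyshev's inequality, the angular average of $W\Psi$ is at most the product of the averages. The average of $W$ is at most $1/r$, which proves the claim.

Now put $F=rf$ and $p=F'/F$. Equation (A4) gives

$$
\kappa^2-2/r\le p'+p^2\le\kappa^2 .
$$

Comparison with the constant-coefficient Riccati equations has three consequences:

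- $p\ge-\kappa$, since otherwise $F$ would have a zero.
- $p\le\kappa\coth\kappa r$, so that $f'/f\le\kappa$.
- $p\le-(\kappa^2-2/r)^{1/2}$ for $r>2/\kappa^2$, since otherwise $F$ would not be square integrable.

In particular $p\le-\frac13$ for $r\ge8$. For $R\ge8$, the first and third bounds give $\frac16\le\|f\|^2\le C_RF(R)^2$. The second extends this lower bound to $r\le R$. Since $f$ is bounded in $H^2$, and hence pointwise, we obtain

$$
f'/f=-\kappa+O(1/r)\quad(r\ge1),\qquad f\ge c_R\quad(r\le R), \tag{A5}
$$

$$
f\le Ce^{-r/3}. \tag{A6}
$$

### 3. The remainder of the wave function

**Lemma 1.** *Let $\zeta=Q\zeta\in H^2$ be rotation invariant, with $\|\mathcal L\zeta\|_y\le(1+r)^{-m}f$, where $m=2$ or $4$. Then*

$$
\|\zeta\|_y\le C(1+r)^{-m}f,\qquad \|\nabla_{x,y}\zeta\|_y\le Cr^{-1/2}(1+r)^{1/2-m}f .
$$

*Proof.* The lower bound on $\mathcal L$ and Hardy's inequality give $\|\zeta\|_{H^2}\le C$. Thus $g=\|\zeta\|_y$ is bounded. The function $G=\|\nabla_{x,y}\zeta\|_y$ is radial and bounded in $H^1(\mathbb R^3)$, so $rG^2\le C$. By Eq. (A5), this proves both estimates for $r\le R$, for any fixed $R$.

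Since $W\ge0$, Kato's inequality for vector-valued functions gives, in the weak sense,

$$
(h+\tfrac12\kappa^2+\tfrac38)g\le r^{-m}f .
$$

By Eqs. (A4) and (A5), for $r\ge R$ with $R$ large,

$$
(h+\tfrac12\kappa^2+\tfrac38)\,r^{-m}f=\big[\tfrac38+O(1/r)\big]r^{-m}f\ge\tfrac14r^{-m}f .
$$

The maximum principle outside this ball yields $g\le Cr^{-m}f$.

Finally, $f$ varies by a bounded factor across a shell of fixed thickness. The interior elliptic estimate therefore bounds the $H^2$ norm of $\zeta$ on $\{\,||x|-r|<1\}\times\mathbb R^3$ by $Cr^{1-m}f(r)$. The one-dimensional Sobolev inequality in the radial variable gives $rG(r)\le Cr^{1-m}f(r)$. ∎

Apply the lemma with $m=2$ to Eq. (A4), and put $\eta=\chi/f$. The radial inequality used in the proof also gives $r|f'|^2\le C$. Hence

$$
\|\eta\|_y\le C\lambda(1+r)^{-2},\qquad\|\nabla_{x,y}\eta\|_y\le C\lambda r^{-1/2}(1+r)^{-3/2}. \tag{A7}
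$$

In particular, $q=Y+\langle s,\eta\rangle_y=1/r+O(r^{-4})$ at large $r$.

Next define, for $r\ge2$,

$$
\eta_0=-\lambda\Big(\frac{a_1}{r^2}+\frac{a_2+2\kappa b}{r^3}\Big),
$$

and cut it off smoothly so that it vanishes for $r\le1$. By Eq. (A4),

$$
f^{-1}\mathcal L(f\eta_0)=-\tfrac12\nabla_x^2\eta_0-\frac{f'}f\partial_r\eta_0+A\eta_0+\lambda Q(W-q)\eta_0 .
$$

The first and last terms are $O(\lambda r^{-4})$. The second is $2\kappa\lambda a_1/r^3+O(\lambda r^{-4})$, and it cancels the contribution of $b$ to the third. The sum is therefore $-\lambda s+O(\lambda r^{-4})$. Lemma 1 with $m=4$, applied to $\chi-f\eta_0$, now gives

$$
\|\eta-\eta_0\|_y+\|\nabla_{x,y}(\eta-\eta_0)\|_y\le C\lambda r^{-4}\qquad(r\ge2). \tag{A8}
$$

### 4. Proof of Result 1

With $N=1+\|\eta\|_y^2$, we have $u=f\sqrt N$ and $\Phi=(\phi+\eta)/\sqrt N$. Equation (3) becomes $v_{\rm s}=-1/r+\lambda Y+\lambda^2w$, which is Eq. (8), with

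$$
\lambda^2w=\frac{2\lambda\langle s,\eta\rangle_y+\langle\eta,A\eta\rangle_y+\lambda\langle\eta,(W-Y)\eta\rangle_y+\frac12\|\nabla_x\eta\|_y^2}{N}-\frac{|\langle\eta,\nabla_x\eta\rangle_y|^2}{2N^2}.
$$

Equation (A7) and Hardy's inequality give the global bound on $w$.

For $r\ge2$, write $\eta=-\lambda A^{-1}s+\delta$. By Eq. (A8), $\delta=-2\kappa\lambda b/r^3+O(\lambda r^{-4})$ in $H^1_y$. The first two terms of the numerator are then

$$
-\lambda^2\langle s,A^{-1}s\rangle_y+\langle\delta,A\delta\rangle_y
=\lambda^2\Big[-\frac9{4r^4}-\frac{15}{2r^6}+\frac{319\,\kappa^2}{6r^6}+O(r^{-7})\Big].
$$

Here we used Eq. (A2) and the orthogonality of different multipoles. By Eqs. (A1), (A3) and (A8), the third term is $O(\lambda^3r^{-7})$ and the fourth is $\lambda^2[129/(8r^6)+O(r^{-7})]$. The factor $1/N$ and the last fraction contribute $O(\lambda^2r^{-8})$. Since $\frac{129}8-\frac{15}2=\frac{69}8$, Eq. (9) follows. For $r<2$ it follows from the global bound. ∎

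We shall also use

$$
u\le Cf,\qquad|u-\phi|\le C\lambda e^{-r/3}. \tag{A9}
$$

The first bound follows from Eq. (A7). For the second, note that

$$
(h+\tfrac12)(u-\phi)=\big[\tfrac12(1-\kappa^2)-\lambda Y-\lambda^2w\big]u .
$$

The right side has $L^2$ norm $O(\lambda)$. The spectral gap of $h$, with the positivity and normalization of $u$, gives $\|u-\phi\|_\infty\le C\|u-\phi\|_{H^2}\le C\lambda$. For $r\ge4$ the right side is $O(\lambda e^{-r/3})$, and $(h+\frac12)e^{-r/3}\ge\frac14e^{-r/3}$. The maximum principle completes the proof.

## APPENDIX B: PERTURBATION OF A COULOMB SERIES

Let $H_l$ be $-\frac12\nabla^2-z/r$ restricted to angular momentum $l$ and projection zero. Put $L=l+1$ and $e(\nu)=-z^2/2\nu^2$. Let $\psi$ be the real normalized eigenfunction with energy $e(n)$. Write $\langle V\rangle=\langle\psi,V\psi\rangle$ and $m_k=\langle r^{-k}\rangle$.

The standard formulae [18] are

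$$
m_2=\frac{z^2}{n^3(l+\frac12)},\qquad m_3=\frac{zm_2}{l(l+1)},
$$

$$
\tfrac k4\big[(2l+1)^2-k^2\big]m_{k+2}=(2k-1)z\,m_{k+1}-(k-1)z^2n^{-2}m_k .
$$

The recursion bounds $m_k$ from above. Hölder's inequality bounds it from below, by $m_2(m_3/m_2)^{k-2}$. Thus

$$
c\,n^{-3}l^{3-2k}\le m_k\le C\,n^{-3}l^{3-2k}\qquad(2\le k\le10,\ l\ge5). \tag{B1}
$$

Let $R(\epsilon)$ be the resolvent of $H_l$ with the pole at $e(n)$ removed. The next lemma provides perturbation theory uniformly in $n$, although the level spacing tends to zero.

**Lemma 2.** *There is $c_0>0$ with the following property. Let $V$ be a symmetric form, possibly non-local, such that $B=rVr$ obeys $\|B\|\le c_0L$. Then the $(n-l)$-th eigenvalue of $H_l+V$ is*

$$
\epsilon=e(n)+\langle V\rangle-\langle V\psi,R(e(n))V\psi\rangle+O\big(\|B\|\,\|rV\psi\|^2/L^2\big), \tag{B2}
$$

*and $\|r^{-1}R(e(n))r^{-1}\|\le C/L$. The eigenfunction is proportional to $\psi+\psi^\perp$, with $\psi^\perp$ orthogonal to $\psi$ and*

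$$
\|r^{-1}\psi^\perp\|\le C\|rV\psi\|/L,\qquad\|\psi^\perp\|^2\le Cn^3\|rV\psi\|^2/L. \tag{B3}
$$

*Proof.* The operator $H_l+\mu r^{-2}$ is a Coulomb operator with angular momentum $l'$, where $(l'+\frac12)^2=(l+\frac12)^2+2\mu$. Its eigenvalues are $e(l'+1+j)$, with $j=0,1,\dots$

If $|\mu|<\frac12(l+\frac14)$, then $|l'-l|<\frac12$. Neither of the energies $\epsilon_\pm=e(n\pm\frac12)$ is then in the spectrum. By the Birman-Schwinger principle, the self-adjoint operator $r^{-1}(H_l-\epsilon_\pm)^{-1}r^{-1}$ has norm at most $2/(l+\frac14)$. The pole at $e(n)$ contributes $m_2/|\epsilon_\pm-e(n)|\le C/L$ to it.

Since $R(\epsilon)$ is an increasing operator function on $[\epsilon_-,\epsilon_+]$, we have throughout this interval

$$
\|r^{-1}R(\epsilon)r^{-1}\|\le C/L. \tag{B4}
$$

The rest of the spectrum lies at a distance at least $c(\epsilon_+-\epsilon_-)$ from the interval. Therefore

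$$
R(\epsilon)^2\le CR(\epsilon_+)R(\epsilon_-)=C\,\frac{R(\epsilon_+)-R(\epsilon_-)}{\epsilon_+-\epsilon_-},
$$

and so

$$
\|R(\epsilon)r^{-1}\|^2\le Cn^3/L. \tag{B5}
$$

Min-max comparison with $H_l\pm\|B\|r^{-2}$ places the $(n-l)$-th eigenvalue in this interval, with $|\epsilon-e(n)|\le C\|B\|/(Ln^3)$. Put $T=r^{-1}R(\epsilon)r^{-1}$ and choose $c_0$ so that $\|TB\|\le\frac12$. The eigenfunction then cannot be orthogonal to $\psi$, and the eigenvalue equation reads

$$
\psi^\perp=-R(\epsilon)V(\psi+\psi^\perp),\qquad
\epsilon=e(n)+\langle V\rangle+\langle rV\psi,r^{-1}\psi^\perp\rangle .
$$

Hence $r^{-1}\psi^\perp=-(1+TB)^{-1}T\,rV\psi$, and Eq. (B3) follows from Eqs. (B4) and (B5).

Replacing $(1+TB)^{-1}T$ by $T$ costs $C\|B\|/L^2$ in norm. Replacing $R(\epsilon)$ by $R(e(n))$ in $T$ costs the same, by the resolvent identity and Eq. (B5). This proves Eq. (B2). ∎

## APPENDIX C: LEVELS OF THE INTERACTING SYSTEM

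### 1. Reduction to one electron

We use a Feshbach projection, as in Ref. [13], but keep the exchange terms and bound the remainders. Let $X^T(x,y)=X(y,x)$ and $X^\pm=(X\pm X^T)/\sqrt2$. Put $\Pi=Q_xQ_y$, so that $\Pi H\Pi\ge-\frac14$ on the range of $\Pi$.

For $l\ge1$, the map $Jg=[g(x)\phi(y)]^\pm$ is an isometry onto the complement of that range in the symmetry sector. For $E=-\frac12+\epsilon$ with $\epsilon<0$, define

$$
\mathcal G=(\Pi H\Pi-E)^{-1},\qquad0\le\mathcal G\le4,\qquad\Sigma=J^*W\Pi\,\mathcal G\,\Pi WJ .
$$

The Schur complement of $H-E$ is $H_l+V^\pm-\epsilon$, where

$$
V^\pm=\lambda(Y-1/r)\pm\lambda\hat K-\lambda^2\Sigma \tag{C1}
$$

and $\hat K$ has kernel $\phi(x)W\phi(y)$.

Taking the Schur complement preserves the numbers of negative and zero eigenvalues. If $-\frac12+\epsilon^\pm$ is the $1snl$ level, then $\epsilon^\pm$ is the $(n-l)$-th eigenvalue of $H_l+V^\pm$, with $\Sigma$ evaluated at that energy.

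The same statement holds for $l=0$, with two modifications:

- For the triplet, $J\phi=0$. Equation (C1) is unchanged, and $\phi$ is a decoupled eigenvector with eigenvalue $-\frac12$. It takes the unused label $n=1$.
- For the singlet, the isometry is $JM$, with $M=1-(1-2^{-1/2})|\phi\rangle\langle\phi|$. Thus $Y+\hat K$ and $\Sigma$ are multiplied by $M$ on both sides.

The Hardy-Littlewood-Sobolev and Hölder inequalities give

$$
\Big|\iint g_1(x)Wg_2(y)\Big|\le C\|e^{r/12}g_1\|\,\|e^{r/12}g_2\|. \tag{C2}
$$

The bound on $s$ gives

$$
\|\Pi WJg\|\le C\|(1+r)^{-2}g\|. \tag{C3}
$$

The Kohn-Sham operator is $H_l+V^{\rm s}$, with $V^{\rm s}=\lambda(Y-1/r)+\lambda^2w$. By Eqs. (C2), (C3) and Result 1, each of $V=V^\pm,V^{\rm s}$ satisfies the form inequalities

$$
-C\lambda r^{-1}(1+r)^{-3}\le V\le C\lambda r^{-1}(1+r)^{-3}. \tag{C4}
$$

In particular $\|rVr\|\le C\lambda$. Lemma 2 therefore applies whenever $ZL\ge C_0$, for a fixed constant $C_0$.

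### 2. Large angular momentum

**Lemma 3.** *If $l\ge5$ and $ZL\ge C_0$, then at the energy of the $1snl$ level*

$$
\langle\Sigma\rangle=\tfrac94m_4-\tfrac{69}8m_6+O(m_7),\qquad\big\|r\big(\Sigma-\tfrac94r^{-4}\big)\psi\big\|^2\le Cm_7. \tag{C5}
$$

*Proof.* Equations (C2) and (C3) give $|\langle V^\pm\rangle|+\|rV^\pm\psi\|^2\le Cm_4$. By Lemma 2, $|\epsilon-e(n)|\le Cm_4\le Cl^{-8}$.

Put

$$
t=a_1/r^2+a_2/r^3,\qquad\xi=\psi t,\qquad S=\psi s .
$$

The function $\xi$ contains only angular momenta of at least $l-2$ in $x$, so $\Pi\xi=\xi$. Also $\Pi WJ\psi=\Pi S^\pm$. Direct calculation gives

$$
(H-E)\xi=\psi At+\tau,
$$

$$
\tau=-\nabla\psi\cdot\nabla_xt-\tfrac12\psi\nabla_x^2t+(e(n)-\epsilon)\xi+\lambda(W-1/r)\xi .
$$

The equation for $\psi$ and an integration by parts give

$$
\int r^{-k}|\nabla\psi|^2\le2m_{k+1}+\tfrac12k(k-1)m_{k+2}\qquad(k=6,8).
$$

With Eqs. (A1) and (B1), this shows that $\|\tau\|^2\le Cm_7$ and $\|S-\psi At\|^2\le Cm_8$. The residual $\varrho=\Pi[S-(H-E)\xi]^\pm$ therefore obeys $\|\varrho\|^2\le Cm_7$. Since $\mathcal G\,\Pi S^\pm=\xi^\pm+\mathcal G\varrho$,

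$$
\langle\Sigma\rangle=2\langle S^\pm,\xi^\pm\rangle-\langle\xi^\pm,(H-E)\xi^\pm\rangle+\langle\varrho,\mathcal G\varrho\rangle .
$$

The last term is $O(m_7)$.

To bound the exchange terms, use the weight $\gamma=e^{(|y|-|x|)/2}$, for which $|\langle X,\xi^T\rangle|\le\|\gamma X\|\,\|\gamma\xi\|$. The growth of $\gamma$ in $y$ is absorbed by $\phi$, as Eq. (A1) allows. Its decay in $x$ is faster than any power. The preceding estimates thus give $\|\gamma X\|^2\le Cm_7$ for $X=S$, $\xi$ and $(H-E)\xi$. The exchange terms are $O(m_7)$, and

$$
\langle\Sigma\rangle=\int\psi^2\big[2\langle s,t\rangle_y-\langle t,At\rangle_y\big]-\langle\xi,\tau\rangle+O(m_7).
$$

By Eqs. (A1) and (A2), the integral is $\frac94m_4+\frac{15}2m_6+O(m_7)$.

After an integration by parts, the two derivative terms of $\tau$ contribute $\frac12\int\psi^2\|\nabla_xt\|_y^2$ to $\langle\xi,\tau\rangle$. By Eq. (A3), this is $\frac{129}8m_6+O(m_7)$. The term with $e(n)-\epsilon$ contributes $O(l^{-8}m_4)=O(m_8)$. The term with $W-1/r$ contributes $O(m_7)$, again by Eq. (A3). This proves the first estimate.

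For the second, write

$$
\Sigma\psi=\psi\langle s,t\rangle_y\pm\langle s,\xi^T\rangle_y+J^*W\Pi\,\mathcal G\varrho ,
$$

and multiply by $r$. The first term differs from $\frac94r^{-3}\psi$ by at most $Cr^{-5}|\psi|$. The second has norm at most $C\|\gamma\xi\|$. The third has norm at most $C\|\varrho\|$, by Eq. (C3). ∎

## APPENDIX D: COMPARISON OF THE LEVELS

Let $\mathcal K$ be the integral (5) in scaled variables. In units of $Z^2$,

$$
\omega^\pm-\omega^{(0)}=\epsilon^\pm-\epsilon_{\rm s},\qquad K=\lambda\mathcal K,\qquad\bar K=\lambda\langle\hat K\rangle,\qquad\Delta=\tfrac{319}6\kappa^2\lambda^2m_6 .
$$

An error $O(\lambda^2)$ in these units is $O(1)$ in Hartree. We distinguish three cases.

**Case 1: $ZL\ge C_0$ and $l\ge5$.** This includes all $Z\ge2$ once $l\ge l_0$. By Result 1 and Lemma 3,

$$
\langle V^\pm\rangle-\langle V^{\rm s}\rangle=\pm\lambda\langle\hat K\rangle-\tfrac{319}6\kappa^2\lambda^2m_6+O(\lambda^2m_7).
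$$

The same estimates, together with Eq. (C2), give

$$
\|rV^\pm\psi\|+\|rV^{\rm s}\psi\|\le C\lambda\,m_6^{1/2},\qquad\|r(V^\pm-V^{\rm s})\psi\|\le C\lambda\,m_7^{1/2}.
$$

The second-order terms in Eq. (B2) for the two potentials therefore differ by at most $C\lambda^2(m_6m_7)^{1/2}/L$. The remainders are $O(\lambda^3m_6/L^2)$. By Eq. (B1), both quantities are $O(\lambda^2m_7)$, and $m_7\le Cm_6/l^2$. Hence

$$
\epsilon^\pm-\epsilon_{\rm s}=\pm\lambda\langle\hat K\rangle-\Delta\big[1+O(l^{-2})\big]. \tag{D1}
$$

For the Kohn-Sham orbital, Eq. (B3) gives $\|r^{-1}\psi^\perp\|\le C\lambda m_7^{1/2}$ and $\|\psi^\perp\|\le C\lambda$. For any fixed $a>0$, therefore,

$$
\|e^{-ar}\psi_{\rm s}\|\le C_am_7^{1/2},\qquad\|e^{-ar}(\psi_{\rm s}-\psi)\|\le C_a\lambda m_7^{1/2}. \tag{D2}
$$

Equations (A9), (C2) and (D2) imply $\mathcal K-\langle\hat K\rangle=O(\lambda m_7)$. With Eq. (D1), this proves Eq. (11), and Eq. (10) in this case.

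**Case 2: $ZL\ge C_0$ and $l\le4$.** Now $\|rV\psi\|^2\le C\lambda^2m_2$, and Lemma 2 gives

$$
\epsilon^\pm-\epsilon_{\rm s}=\pm\lambda\langle\hat K\rangle+O(\lambda^2m_2).
$$

For the $l=0$ singlet, the factors $M$ add terms to $\langle V^+\rangle$ of size at most $C\lambda m_2^{1/2}|\langle\phi,\psi\rangle|$. These fit in the remainder, because

$$
\big(e(n)+\tfrac12\big)\langle\phi,\psi\rangle=\lambda\langle\phi,r^{-1}\psi\rangle=O(\lambda m_2^{1/2}),\qquad e(n)+\tfrac12\ge\tfrac38 .
$$

Equation (D2) holds with $m_2$ in place of $m_7$, so $\mathcal K-\langle\hat K\rangle=O(\lambda m_2)$. Since $m_2\le Cn^{-3}$, Eq. (10) follows.

**Case 3: $ZL<C_0$.** Here $Z$ and $l$ are bounded. It suffices to show, for large $n$, that $\epsilon^\pm-e(n)$, $\epsilon_{\rm s}-e(n)$ and $\mathcal K$ are all $O(n^{-3})$. The integral $\langle\hat K\rangle\le Cm_2$ is already of this order.

Equation (C4) gives $V\le Cr^{-2}$, so each of the levels is at most $e(n+C)$. For a lower bound, use the left side of Eq. (C4), which exceeds $-1/(16r^2)$ beyond a fixed radius $R$. A Dirichlet condition at $R$ changes the number of eigenvalues below any energy by at most one. The inner region has a bounded number of negative eigenvalues. The outer region has no more eigenvalues below a given energy than $H_l-1/(16r^2)$ has. Thus each level is at least $e(n-C)$, which proves the energy estimates.

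The reduced radial function $U$ of $\psi_{\rm s}$ satisfies

$$
U''+[k^2+O(r^{-2})]U=0,\qquad k^2=2z/r+2\epsilon_{\rm s}.
$$

On $R<r<cn^2$, $k^2$ is comparable to $1/r$. The Liouville-Green error integral [20] is bounded by $C\int_R^\infty r^{-3/2}dr$. For large fixed $R$, therefore,

$$
U=a\,k^{-1/2}\Big[\sin\Big(\int k\,dr+\vartheta\Big)+O(R^{-1/2})\Big],
$$

with the corresponding estimate for $U'$. Normalization forces $a^2n^3\le C$. On $(0,R)$, the regular solution is bounded by a constant times its Cauchy data at $R$, and hence by $C|a|$. It follows that $\|e^{-r/4}\psi_{\rm s}\|^2\le Cn^{-3}$, and Eq. (C2) gives $\mathcal K\le Cn^{-3}$.

The three cases prove Result 2 and the remainder estimates in Result 3. ∎

## APPENDIX E: EXCHANGE INTEGRAL

It remains to prove the bounds on $\bar K$ in Eq. (12). With $\beta=z/n$, the reduced radial function of $\psi$ is

$$
U_0=\mathcal N\,r^{l+1}e^{-\beta r}\,{}_1F_1(l+1-n;2l+2;2\beta r),\qquad
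\mathcal N^2=\frac{(2z)^{2l+3}}{2n^3[(2l+1)!]^2}\prod_{j=1}^l\Big(1-\frac{j^2}{n^2}\Big).
$$

The product lies between $(2l+1)!/(l+1)^{2l+1}\ge c^L$ and $1$.

For the upper bound, the Laguerre inequality $|L_k^{a}(t)|\le L_k^{a}(0)e^{t/2}$, valid for $a,t\ge0$ [21], gives $|U_0|\le\mathcal Nr^{l+1}$. By Eq. (C2),

$$
\langle\hat K\rangle\le C\|e^{-r/2}\psi\|^2\le C\mathcal N^2(2l+2)!\le\frac{C^L}{n^3(2l)!}.
$$

For the lower bound, the Cauchy-Schwarz inequality for the Coulomb energy gives

$$
\langle\hat K\rangle\ge4\pi\,\frac{\langle\phi\psi,g\rangle^2}{\|\nabla g\|^2}
$$

for any test function $g$. Choose $g=r^le^{-r}Y_{l0}$, with $Y_{l0}$ the spherical harmonic. Then $\|\nabla g\|^2=(2l+2)!/2^{2l+3}$. Differentiating the Laplace transform

$$
\int_0^\infty r^le^{-\sigma r}U_0\,dr=\mathcal N(2l+1)!\,\frac{(\sigma-\beta)^{n-l-1}}{(\sigma+\beta)^{n+l+1}}
$$

at $\sigma=2$ gives

$$
\sqrt\pi\,\langle\phi\psi,g\rangle=\mathcal N(2l+1)!\,\frac{2(2l+2-z)}{(4-\beta^2)^{l+2}}\Big(\frac{2-\beta}{2+\beta}\Big)^n .
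$$

The last factor is at least $\frac13$, because $n\beta\le1$. Hence $\langle\hat K\rangle\ge c^L/[n^3(2l)!]$.

In Hartree, $\bar K=Z\langle\hat K\rangle$, which proves Eq. (12). Under the first condition of Eq. (13), with $C_1$ large, $\bar K$ exceeds the remainder in Eq. (12). Under the second, with $l_0$ and $C_1$ large, $\bar K$ is smaller than $\Delta/2$ while the remainder is below $-\Delta/2$. This proves Eq. (13). ∎
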